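\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{Thm}{Theorem}
\newtheorem{CorThm}[Thm]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Claim}[Prop]{Claim}
\newtheorem{Fact}[Prop]{Fact}
\newtheorem{Prob}[Prop]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\const}{\mathrm{const}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Multiscale Polynomial Wolff Axioms]{Removing the Loss from the Multiscale Polynomial Wolff Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the multiscale polynomial Wolff axioms of Hickman--Rogers--Zhang and Zahl without the factor $\delta^{-\varepsilon}$. The bound is sharp up to a constant, which is polynomial in the degrees of the varieties. It extends to planes of any dimension, to a different thickness at each scale, and to sets definable in an o-minimal structure. We also obtain a loss-free bound for the curved tubes of any real-analytic H\"ormander phase satisfying Bourgain's condition.
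\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

In \cite[Theorem 1.4]{HRZ} and, independently, \cite[Theorem 1.9]{Zahl}, Hickman, Rogers, Zhang and Zahl bound the number of tubes that can follow several algebraic varieties, each at its own scale. Their bound is sharp except for a factor $\const_\varepsilon\delta^{-\varepsilon}$, which leaves the problem below. Here a $\delta$-tube is the $\delta$-neighborhood of a unit segment, and a collection of tubes is $\delta$-separated if any two make an angle of at least $\delta$. We write $N_\rho Z$ for the closed $\rho$-neighborhood of $Z$. A real variety has degree at most $E$ if it is cut out by polynomials whose degrees add up to at most $E$.

\begin{Prob}[Loss-Free Multiscale Polynomial Wolff Axioms]\label{prob}
Let $1\le k\le l\le n-1$ and $0<\delta\le\rho\le\lambda_k\le\dots\le\lambda_l\le1$. Let $B_k\subseteq\dots\subseteq B_l\subseteq\R^n$ be balls of radii $\lambda_j$, and let $Z_j$ be varieties of dimension at most $j$ and degree at most $E$. Suppose that $\T$ is a $\delta$-separated collection of $\delta$-tubes with $|T\cap B_j\cap N_\rho Z_j|\ge\lambda_j|T|$ for all $T\in\T$ and all $j$. Is it true that
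\[
 \#\T\le\const_{n,E}\Big(\prod_{j=k}^{l-1}\frac{\rho}{\lambda_j}\Big)\Big(\frac{\rho}{\lambda_l}\Big)^{n-l}\delta^{1-n}\,?
\]
\end{Prob}

The one-scale case $k=l$ goes back to conjectures of Guth and of Guth and Zahl \cite{GZ}. It was proved with a loss by Katz and Rogers \cite{KR}, and without loss by Binyamini and Salant \cite{BS}. The multiscale bound is the geometric input to the Kakeya estimates of \cite{HRZ,Zahl} and the restriction estimates of \cite{HZ}. To our knowledge the case $k<l$ has remained open. It cannot be read off from a Kakeya estimate for arbitrary sets, because Besicovitch sets force an unbounded factor into such estimates.

\begin{Rem}
Nothing essential is lost by reading ``definable'' as ``semialgebraic'' throughout. The format is then the number of variables, and the degree is the total degree of a description of the set.
\end{Rem}

Write $n=m+q$ with $m,q\ge1$. A \emph{$\delta$-plate} is the $\delta$-neighborhood of a $q$-dimensional disc of diameter one. A collection of plates is $\delta$-separated if the largest principal angle between any two is at least $\delta$. For $q=1$ these are the notions above.

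\begin{Thm}[Main theorem]\label{main}
For $1\le j\le m$, let $0<\delta\le\rho_j\le\lambda_j\le1$, and let $Z_j\subseteq\R^n$ be a set of dimension at most $j+q-1$, definable in a fixed o-minimal structure. Let $B_1\subseteq\dots\subseteq B_m$ be balls of radii $\lambda_j$. Let $\T$ be a $\delta$-separated collection of $\delta$-plates such that
\begin{equation}\label{hyp}
 |T\cap B_j\cap N_{\rho_j}Z_j|\ge\lambda_j^q|T|\qquad\text{for all }T\in\T\text{ and }1\le j\le m.
\end{equation}
Then
\[
 \#\T\le C\Big(\delta^{-m}\prod_{j=1}^m\frac{\rho_j}{\lambda_j}\Big)^q.
\]
The constant depends only on the $Z_j$, and it is uniform when they range over definable families. If the $Z_j$ have format $F$ and degree $E$ in a \#o-minimal structure, then $C=\poly_F(E)$.
\end{Thm}

For $q\ge2$ we know of no earlier multiscale bound, even with a loss. The case $q=1$ settles the problem.

\begin{CorThm}\label{cor}
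Problem \ref{prob} has a positive answer, with constant $\poly_n(E)$.
\end{CorThm}

Theorem \ref{main} is sharp whenever $\rho_j/\lambda_j$ is non-increasing in $j$, as it is in Problem \ref{prob}. To see this, use coordinates $(x,t)\in\R^m\times\R^q$, center the balls at the origin, and take $Z_j=\{x_j=\dots=x_m=0\}$. Let $c>0$ be a small dimensional constant, and suppose that $\delta\le c\rho_j$ for all $j$. A plate centered at the origin satisfies \eqref{hyp} if, for each $j$, its $q$ slopes in the coordinate $x_j$ are at most $c\rho_j/\lambda_j$. The $\delta$-separated choices of these slopes attain the bound up to a constant.

We next state a version for curved tubes. Let $\phi(x,t;\xi)$ be real-analytic near the origin of $\R^m\times\R\times\R^m$, with $\nabla_\xi\phi(0)=0$ and $\det\partial_x\partial_\xi\phi\ne0$. Near the origin, define $\gamma(a,\xi,t)$ and the matrix $H(t)=H_{a,\xi}(t)$ by
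\[
 \nabla_\xi\phi(\gamma(a,\xi,t),t;\xi)=a,\qquad H(t)=\nabla_\xi^2\phi(\gamma(a,\xi,t),t;\xi).
\]
H\"ormander's curvature condition says that $H'(t)$ is invertible. \emph{Bourgain's condition} says that $H''(t)$ is a scalar multiple of $H'(t)$. Under these conditions, Guo, Wang and Zhang \cite{GWZ} proved one-scale and multiscale polynomial Wolff axioms with a loss $\delta^{-\varepsilon}$.

\begin{Thm}\label{curved}
Suppose that both conditions hold for all $(a,\xi,t)$ near the origin. Then there is $c>0$ with the following property. Let $q=1$, let $\delta,\rho_j,\lambda_j,B_j$ be as in Theorem \ref{main}, and let $Z_j$ be varieties of dimension at most $j$ and degree at most $E$. Let $\T$ be a collection of tubes
\[
 \{(x,t):|t|\le c,\ |x-\gamma(a,\xi,t)|\le\delta\},\qquad a,\xi\in[-c,c]^m,
\]
whose parameters $\xi$ are $\delta$-separated. If \eqref{hyp} holds, then
\[
 \#\T\le\const_{\phi,E}\,\delta^{-m}\prod_{j=1}^m\frac{\rho_j}{\lambda_j}.
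\]
When $\phi$ is a polynomial, the constant is $\poly_\phi(E)$.
\end{Thm}

The results of \cite{GWZ} allow smooth phases. We do not remove the loss in that generality.

\subsection{Overview}

The proof in \cite{HRZ} follows the volume of a thickened union of segments from one scale to the next. It loses in a Yomdin--Gromov parametrization and in a dyadic decomposition of time. We neither thicken the union nor follow its full volume. At scale $\lambda_j$ we follow the $j$-dimensional \emph{shadows} of its slices, meaning the volumes of their projections to coordinate $j$-planes. Shadows are a coarse form of Vitushkin's variations; see \cite{YC}.

Two inequalities are then enough. First, if a slice lies within $\rho_j$ of a set of dimension $j-1$, then its $j$-dimensional shadows are at most about $\rho_j$ times its $(j-1)$-dimensional shadows. Second, the latter grow by at most about $(\lambda_j/\lambda_{j-1})^{j-1}$ between the two scales. Each inequality is used at most $m$ times, so only constants accumulate.

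The second inequality draws on earlier ideas. Choosing a section of the family and viewing its Jacobian as a polynomial in time is due to Katz and Rogers \cite{KR}. That polynomial is used to compare different times in \cite{HRZ}. Estimating the Jacobian by the area formula and an o-minimal bound on multiplicities, with no parametrization, is due to Binyamini and Salant \cite[Proposition 3.1]{BS}. We apply these techniques to sections of every dimension. The role of Bourgain's condition in making the Jacobian polynomial is from \cite{GWZ}.

\subsection{AI Disclosure}

This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}

\subsection{Asymptotic growth}

The symbol $\const_a$ stands for a positive quantity bounded in terms of $a$. The symbol $\poly_a(b)$ stands for a quantity bounded by a polynomial in $b$ that depends only on $a$. Both may change from line to line.

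\subsection{O-minimality and \#o-minimality}

See \cite{vdD,vdDM} for o-minimal structures over $\R$, and \cite{BNZ} for \#o-minimal structures. In the latter, each definable set carries a format and a degree. We need only the following standard facts.

\begin{Fact}[Uniform finiteness]\label{finite}
Fix a first-order formula with one free variable, built from finitely many definable sets and real parameters. The subset of $\R$ that it defines has at most $N$ connected components, where $N$ is independent of the parameters. If the given sets have format $F$ and degree $E$ in a \#o-minimal structure, then $N=\poly_F(E)$, with a polynomial that depends on the formula.
\end{Fact}

The last assertion is immediate from the axioms in \cite{BNZ}. For semialgebraic sets it follows from effective quantifier elimination \cite{BPR}. Fact \ref{finite} also bounds the number of isolated points of a definable subset of $\R^h$: they form a finite definable set, and the fact applies to each of its coordinate projections.

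\begin{Fact}[Dimension and smoothness]\label{dim}
Let all sets and maps be definable.
\begin{enumerate}
\item Closures and projections do not increase dimension. The boundary of a subset of $\R^h$ has dimension less than $h$. A subset of $\R^h$ of dimension less than $h$ is null.
\item If $Y\subseteq\R^m\times\R^q$ has dimension at most $e+q$, then $Y_t=\{x:(x,t)\in Y\}$ has dimension at most $e$ for almost every $t$.
\item A map defined on $W\subseteq\R^h$ is $C^1$ on an open set $W^\circ\subseteq W$ with $W\setminus W^\circ$ null.
\end{enumerate}
\end{Fact}

We write the proofs for a \#o-minimal structure. All given sets and maps have format at most $F\ge n$ and degree at most $E$. The formulas that occur come from a finite list depending only on $n$. In a general o-minimal structure, replace each $\poly_F(E)$ by the constant supplied by Fact \ref{finite}. This constant is uniform in definable families, and it does not depend on radii, centers or times, since these enter as real parameters.

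\subsection{Notation and definitions}

We write $|X|$ for Lebesgue measure in the ambient space of $X$, and $\fint$ for an average. All cubes are closed and parallel to the axes.

\begin{Def}[Shadows]
For $J\subseteq\{1,\dots,h\}$, let $\pi_J:\R^h\to\R^J$ be the coordinate projection. For a bounded definable set $X\subseteq\R^h$ and $0\le k\le h$, put
\[
 v_k(X)=\sum_{\#J=k}|\pi_JX|.
\]
By convention, $v_0(X)=1$ if $X$ is nonempty.
\end{Def}

The next definition covers both planes and the curves of Theorem \ref{curved}.

\begin{Def}[Pencil family]\label{pencil}
Let $\mathcal A\subseteq\R^m$, $\mathcal D\subseteq(\R^m)^q$ and $\I\subseteq\R^q$ be cubes, and let $\mathcal P=\mathcal A\times\mathcal D$. Write its points as $p=(a,d)$ with $d=(d_1,\dots,d_q)$. Let $K\ge1$. A \emph{$K$-pencil family} is a definable map $\gamma:\mathcal P\times\I\to\R^m$, with a $C^1$ extension to a neighborhood, such that:
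\begin{enumerate}
\item $\|D\gamma\|\le K$, and $G=D_a\gamma$ is invertible with $\|G^{-1}\|\le K$;
\item for each $p$ and each $i\le q$ there are $m\times m$ matrices $U_i,V_i$ with $|\det V_i|\ge1/K$, and a $K$-bi-Lipschitz real function $s_i$ of one variable, such that
\[
 D_{d_i}\gamma(p,t)=G(p,t)\big(U_i+s_i(t_i)V_i\big)\qquad\text{for all }t\in\I.
\]
\end{enumerate}
\end{Def}

The basic example is $\gamma(a,d,t)=a+\sum_it_id_i$, for which $G$ and $V_i$ are the identity, $U_i=0$ and $s_i(t_i)=t_i$.

\begin{Def}[Slices and directions]
For $L\subseteq\mathcal P$, put
\[
 X_t(L)=\{\gamma(p,t):p\in L\},\qquad \Pi_i(L)=\{d_i:(a,d)\in L\}.
\]
\end{Def}

\section{Auxiliary Propositions}

This section states the two inequalities for shadows and combines them. They are proved in \S\ref{sec-thin} and \S\ref{sec-growth}. From now on, $\gamma$ is a $K$-pencil family.

\begin{Prop}\label{thin}
Let $1\le k\le h\le n$ and $r>0$. Let $X,Y\subseteq\R^h$ be definable, with $X$ bounded, $\dim Y<k$ and $X\subseteq Y+[-r,r]^h$. Then
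\[
 v_k(X)\le\poly_F(E)\,r\,v_{k-1}(X).
\]
\end{Prop}

\begin{Prop}\label{growth}
Let $L\subseteq\mathcal P$ be compact and definable, and let $I\subseteq\I$ be a cube of side $\ell$.
\begin{enumerate}
\item[(a)] For $1\le k\le m$ and $t^0\in\I$, with $\Delta=\diam(I\cup\{t^0\})$,
\[
 v_k(X_{t^0}(L))\le\poly_{F,K}(E)\Big(\frac{\Delta}{\ell}\Big)^k\fint_Iv_k(X_t(L))\,dt.
\]
\item[(b)] For $1\le i\le q$,
\[
 |\Pi_i(L)|\le\poly_{F,K}(E)\,\ell^{-m}\fint_Iv_m(X_t(L))\,dt.
\]
\end{enumerate}
\end{Prop}

The following consequence assumes no nesting and no ordering of the scales.

\begin{Cor}\label{iterate}
For $1\le j\le m$, let $r_j>0$, let $I_j\subseteq\I$ be a cube of side $\ell_j$, and let $Y_j\subseteq\R^m\times\R^q$ be a closed definable set of dimension at most $j+q-1$. Put $\Delta_j=\diam(I_{j-1}\cup I_j)$ for $j\ge2$, and
\[
 L=\big\{p\in\mathcal P:\gamma(p,t)\in N_{r_j}\big((Y_j)_t\big)\text{ for all }j\text{ and all }t\in I_j\big\}.
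\]
Then, for every $i\le q$,
\[
 |\Pi_i(L)|\le\poly_{F,K}(E)\,\ell_m^{-m}\prod_{j=1}^mr_j\prod_{j=2}^m\Big(\frac{\Delta_j}{\ell_{j-1}}\Big)^{j-1}.
\]
\end{Cor}

\begin{proof}
The set $L$ is definable, and it is compact because it is an intersection of closed subsets of $\mathcal P$. We may assume that it is nonempty. Write $X_t=X_t(L)$ and $u_j=\fint_{I_j}v_j(X_t)\,dt$.

For almost every $t\in I_j$ we have $\dim(Y_j)_t<j$, by Fact \ref{dim}. For these $t$, Proposition \ref{thin} gives
\[
 v_j(X_t)\le\poly_F(E)\,r_j\,v_{j-1}(X_t).
\]
In particular, $u_1\le\poly_F(E)\,r_1$. For $j\ge2$, bound $v_{j-1}(X_t)$ by Proposition \ref{growth}(a) with $I=I_{j-1}$, and average over $t\in I_j$. This gives
\[
 u_j\le\poly_{F,K}(E)\,r_j\Big(\frac{\Delta_j}{\ell_{j-1}}\Big)^{j-1}u_{j-1}.
\]
Chain these inequalities to bound $u_m$, and apply Proposition \ref{growth}(b) with $I=I_m$.
\end{proof}

\section{Proof of Proposition \ref{thin}}\label{sec-thin}

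\begin{proof}
Fix $J=\{j_1,\dots,j_k\}$. We thicken $\pi_JY$ in one coordinate at a time, setting
\[
 Y^0=\pi_JY,\qquad Y^i=Y^{i-1}+[-r,r]\,e_{j_i}\quad(1\le i\le k).
\]
Then $\pi_JX\subseteq Y^k$, and $Y^0$ is null by Fact \ref{dim}.

By Fact \ref{finite}, every line parallel to $e_{j_i}$ meets $Y^{i-1}$ in at most $N=\poly_F(E)$ intervals, some of which may be points. Passing to $Y^i$ extends each of them by $r$ at both ends. Hence the line meets $Y^i\setminus Y^{i-1}$ in a set of length at most $2Nr$. Integrating over the lines that meet $\pi_JX$, we get
\[
 |\pi_JX|\le\sum_{i=1}^k\big|\pi_JX\cap(Y^i\setminus Y^{i-1})\big|\le2Nr\sum_{i=1}^k|\pi_{J\setminus\{j_i\}}X|.
\]
Summing over $J$ gives $v_k(X)\le2hNr\,v_{k-1}(X)$.
\end{proof}

\section{Proof of Proposition \ref{growth}}\label{sec-growth}

We use an elementary estimate for polynomials.

\begin{Lem}\label{polys}
Let $s(t)=(s_1(t_1),\dots,s_q(t_q))$ on $\I$, with each $s_i$ being $K$-bi-Lipschitz. Let $P$ be a polynomial on $\R^q$ of total degree at most $k\le m$, and put $\mu=\fint_I|P(s(t))|\,dt$. With $I,\ell,t^0,\Delta$ as in Proposition \ref{growth},
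\[
 |P(s(t^0))|\le\const_{n,K}(\Delta/\ell)^k\mu.
\]
Moreover, the coefficient in $P$ of any monomial of degree $k$ has absolute value at most $\const_{n,K}\ell^{-k}\mu$.
\end{Lem}

\begin{proof}
The box $s(I)$ contains a cube $Q$ of side $\ell/K$, and $\int_Q|P|\le K^q\ell^q\mu$. Expand $P(s)=\sum_\alpha P_\alpha(s-z)^\alpha$ about the center $z$ of $Q$. All norms on the polynomials of degree at most $m$ are equivalent. Rescaling $Q$ to the unit cube therefore gives
\[
 |P_\alpha|\le\const_{n,K}\,\ell^{-|\alpha|}\mu.
\]
The first assertion follows from $|s(t^0)-z|\le K\Delta$ and $\Delta\ge\ell$. The second follows because translation does not change the coefficients of degree $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Write $X_t=X_t(L)$. For an $m\times k$ matrix $R$, let $\|R\|_k$ be the sum of the absolute values of its $k\times k$ minors.

We first make two observations about sections. Let $\psi:L\to\R^k$ be one of the continuous definable maps
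\[
 \psi(p)=\pi_J\gamma(p,t^0)\quad(\#J=k),\qquad\text{or}\qquad\psi(a,d)=d_i\quad(k=m).
\]
Put $W=\psi(L)$. For $y\in W$, let $\sigma(y)$ be the lexicographically least point of the compact set $\psi^{-1}(y)$. Then $\sigma$ is given by a fixed first-order formula, and it is $C^1$ on an open set $W^\circ$ of full measure in $W$. Define
\[
 f_t(y)=\gamma(\sigma(y),t)\in X_t.
\]

The first observation is that, for every $t\in\I$,
\begin{equation}\label{area}
 \int_{W^\circ}\|Df_t(y)\|_k\,dy\le\poly_F(E)\,v_k(X_t).
\end{equation}
Indeed, fix $J'$ with $\#J'=k$, and let $g=\pi_{J'}\circ f_t$. A point of $W^\circ$ at which $\det Dg\ne0$ is isolated in its fiber of $g$. By Fact \ref{finite}, each fiber contains at most $\poly_F(E)$ such points. The area formula then gives
\[
 \int_{W^\circ}|\det Dg|\le\poly_F(E)\,|\pi_{J'}X_t|,
\]
and we sum over $J'$.

For the second observation, fix $y\in W^\circ$ and write $\sigma=(\sigma_0,\sigma_1,\dots,\sigma_q)$ according to the coordinates $(a,d_1,\dots,d_q)$. Take $U_i,V_i,s_i$ from Definition \ref{pencil} at the point $\sigma(y)$. The chain rule gives
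\[
 Df_t(y)=G(\sigma(y),t)\,R_y(s(t)),\qquad
 R_y(s)=D\sigma_0(y)+\sum_{i=1}^q(U_i+s_iV_i)\,D\sigma_i(y).
\]
Since $G$ and $G^{-1}$ have norm at most $K$, the Cauchy--Binet formula shows that
\begin{equation}\label{compare}
 \const_{n,K}^{-1}\|R_y(s(t))\|_k\le\|Df_t(y)\|_k\le\const_{n,K}\|R_y(s(t))\|_k.
\end{equation}
The entries of $R_y(s)$ are affine in $s$, so each of its $k\times k$ minors is a polynomial of total degree at most $k$.

To prove (a), take $\psi(p)=\pi_J\gamma(p,t^0)$. Then $W=\pi_JX_{t^0}$, and $\pi_J\circ f_{t^0}$ is the identity. So one minor of $Df_{t^0}(y)$ equals $1$. By \eqref{compare} and Lemma \ref{polys}, applied to each minor of $R_y$,
\[
 1\le\|Df_{t^0}(y)\|_k\le\const_{n,K}\Big(\frac\Delta\ell\Big)^k\fint_I\|Df_t(y)\|_k\,dt.
\]
Integrate over $W^\circ$, use \eqref{area}, and sum over $J$.

To prove (b), take $\psi(a,d)=d_i$. Then $W=\Pi_i(L)$ and $D\sigma_i$ is the identity. The coefficient of $s_i^m$ in $\det R_y(s)$ is therefore $\det V_i$. By \eqref{compare} and the second part of Lemma \ref{polys},
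\[
 K^{-1}\le|\det V_i|\le\const_{n,K}\,\ell^{-m}\fint_I\|Df_t(y)\|_m\,dt.
\]
Integrating over $W^\circ$ and using \eqref{area} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a version of the theorem in which $\delta$ does not appear.

\begin{Claim}\label{claim}
Let $0<\kappa\le1$ and $\rho_1,\dots,\rho_m>0$. Let $B_1\subseteq\dots\subseteq B_m\subseteq\R^n$ be balls of radii $\lambda_j$, and let $Z_j$ be definable with $\dim Z_j\le j+q-1$. For $p\in\mathcal P$ put
\[
 S_j(p)=\{t\in\I:(\gamma(p,t),t)\in B_j\cap N_{\rho_j}Z_j\}.
\]
Let $\Omega$ be the set of $d\in\mathcal D$ for which some $a\in\mathcal A$ satisfies $|S_j(a,d)|\ge\kappa\lambda_j^q$ for all $j$. Then $\Omega$ has outer measure at most
\[
 \poly_{F,K}(E,\kappa^{-1})\Big(\prod_{j=1}^m\frac{\rho_j}{\lambda_j}\Big)^q.
\]
\end{Claim}

\begin{proof}
Passing to closures, we may assume that the $Z_j$ are closed. Let $(x^j,t^j)$ be the center of $B_j$. Let $M\ge4$ be an integer, to be chosen below. Divide the cube $Q_j=t^j+[-2\lambda_j,2\lambda_j]^q$ into $M^q$ subcubes of side $\ell_j=4\lambda_j/M$. Define
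\[
 (Y_j,r_j)=
 \begin{cases}
  \big(Z_j,\ (K+1)\rho_j\big)&\text{if }\rho_j\le\ell_j,\\
  \big(\{x^j\}\times\R^q,\ \lambda_j\big)&\text{if }\rho_j>\ell_j.
 \end{cases}
\]
In both cases $Y_j$ is closed, $\dim Y_j\le j+q-1$ and $r_j\le(K+M)\rho_j$.

Fix $p$ and $j$ with $|S_j(p)|\ge\kappa\lambda_j^q$, and set
\[
 A=\big\{\tau\in\I\cap Q_j:\gamma(p,\tau)\in N_{r_j}\big((Y_j)_\tau\big)\big\}.
\]
We will show that $A$ contains one of the subcubes. First we check that
\begin{equation}\label{near}
 S_j(p)\subseteq(A\cup\partial\I)+[-\ell_j,\ell_j]^q.
\end{equation}
If $\rho_j>\ell_j$, then $S_j(p)\subseteq A$. Otherwise, let $t\in S_j(p)$ and choose $(x,\tau)\in Z_j$ within $\rho_j$ of $(\gamma(p,t),t)$. Since $\rho_j\le\ell_j\le\lambda_j$, we have $\tau\in Q_j$. If $\tau\notin\I$, then $t$ is within $\ell_j$ of $\partial\I$. If $\tau\in\I$, then $|x-\gamma(p,\tau)|\le(K+1)\rho_j$, so $\tau\in A$. This proves \eqref{near}.

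Suppose that $A$ contains no subcube. Then every subcube that meets $A$ also meets $\partial A$, and \eqref{near} gives
\[
 S_j(p)\subseteq(\partial A\cup\partial\I)+[-2\ell_j,2\ell_j]^q.
\]
The set $\partial A\cup\partial\I$ has dimension less than $q$, and $S_j(p)$ lies in a ball of radius $\lambda_j$. Proposition \ref{thin} with $h=k=q$ yields
\[
 \kappa\lambda_j^q\le|S_j(p)|\le\poly_F(E)\,\ell_j\lambda_j^{q-1}\le\poly_F(E)\,\lambda_j^q/M.
\]
The polynomial here does not depend on $M$, because $r_j$ enters the definition of $A$ only as a real parameter. We can therefore fix $M=\poly_F(E,\kappa^{-1})$ so large that this is impossible. So $A$ contains a subcube.

It follows that every $d\in\Omega$ lies in $\prod_{i=1}^q\Pi_i(L)$, where $L$ is the set in Corollary \ref{iterate} for some choice of subcubes $I_j\subseteq Q_j\cap\I$. There are at most $M^{qm}$ choices. Since the balls are nested, $\Delta_j\le\const_n\lambda_j$ for each choice. Corollary \ref{iterate} now gives
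\begin{align*}
 |\Pi_i(L)|&\le\poly_{F,K}(E,\kappa^{-1})\,\lambda_m^{-m}\prod_{j=1}^m\rho_j\prod_{j=2}^m\Big(\frac{\lambda_j}{\lambda_{j-1}}\Big)^{j-1}\\
 &=\poly_{F,K}(E,\kappa^{-1})\prod_{j=1}^m\frac{\rho_j}{\lambda_j}.
\end{align*}
Multiply over $i$ and sum over the choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate so that $B_m$ is centered at the origin. By Cramer's rule, every $q$-plane can be written, after permuting the coordinates, as
\[
 x=a+\sum_{i=1}^qt_id_i,\qquad d\in\mathcal D:=[-1,1]^{mq}.
\]
At the cost of a factor $\const_n$, we may assume that one permutation works for the central planes of all the plates.

Every point $(x,t)$ of a plate $T$ with parameters $(a,d)$ satisfies
\[
 \Big|x-a-\sum_it_id_i\Big|\le\const_n\delta.
\]
Since $T$ meets $B_m$, its parameter $a$ lies in a fixed cube $\mathcal A$ of side $\const_n$. With $\I=[-1,1]^q$, the map $\gamma(a,d,t)=a+\sum_it_id_i$ is a $\const_n$-pencil family. The separation of the plates implies that their parameters $d$ are $\delta/2$-separated.

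Each slice $T_t$ has measure at most $\const_n\delta^m$, while $|T|\ge\delta^m/\const_n$. By \eqref{hyp}, the set of $t$ for which $T_t\times\{t\}$ meets $B_j\cap N_{\rho_j}Z_j$ has measure at least $\lambda_j^q/\const_n$. This set lies in $\I$. For each such $t$ and each $d'\in\mathcal D$ with $|d'-d|<\delta/4$, the point $(\gamma(a,d',t),t)$ is within $\const_n\delta$ of $B_j\cap N_{\rho_j}Z_j$. As $\delta\le\rho_j\le\lambda_j$, it belongs to
\[
 \Lambda B_j\cap N_{\Lambda\rho_j}Z_j,
\]
where $\Lambda=\const_n\ge1$ and $\Lambda B_j$ is the concentric ball of radius $\Lambda\lambda_j$. These enlarged balls are still nested.

Apply Claim \ref{claim} with the balls $\Lambda B_j$, the thicknesses $\Lambda\rho_j$ and $\kappa=1/\const_n$. For every plate, $\Omega$ contains the set $\{d'\in\mathcal D:|d'-d|<\delta/4\}$. These sets are disjoint, and each has measure at least $\delta^{mq}/\const_n$. Hence
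\[
 \#\T\cdot\delta^{mq}\le\poly_F(E)\Big(\prod_{j=1}^m\frac{\rho_j}{\lambda_j}\Big)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $q=1$, $m=n-1$, and $\rho_j=\rho$ for $k\le j\le l$. For $j<k$, put $B_j=B_k$ and $\rho_j=\lambda_j=\lambda_k$, and let $Z_j$ be the center of $B_k$. For $j>l$, repeat the data with index $l$. Then \eqref{hyp} holds for all $j$, and Theorem \ref{main} for semialgebraic sets gives the required bound.
\end{proof}

\section{Proof of Theorem \ref{curved}}

\begin{proof}
Choose $c$ so small that $\gamma$ is analytic, and both conditions hold, on a neighborhood of $\mathcal A\times\mathcal D\times\I$, where $\mathcal A=\mathcal D=[-c,c]^m$ and $\I=[-c,c]$. The restriction of $\gamma$ to this set is definable in the o-minimal structure $\R_{\mathrm{an}}$; see \cite{vdDM}. If $\phi$ is a polynomial, the restriction is semialgebraic for small $c$.

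We check that $\gamma$ is a pencil family with $d=\xi$. Differentiating the equation $\nabla_\xi\phi(\gamma,t;\xi)=a$ gives
\[
 D_a\gamma=(\partial_x\nabla_\xi\phi)^{-1}=G,\qquad D_\xi\gamma=-G\,H(t).
\]
By Bourgain's condition, $H''=bH'$, where $b=\frac1m\operatorname{tr}\big(H''(H')^{-1}\big)$ is continuous in $(a,\xi,t)$. Solving this equation in $t$, we find
\[
 H(t)=H(0)+s(t)H'(0),\qquad s(t)=\int_0^t\exp\Big(\int_0^ub\Big)\,du.
\]
Take $U_1=-H(0)$ and $V_1=-H'(0)$. By compactness, the bounds in Definition \ref{pencil} hold with $K=\const_\phi$.

Let $T\in\T$ have parameters $(a,\xi)$. All its slices over $\I$ have the same measure. So \eqref{hyp} shows that $T_t\times\{t\}$ meets $B_j\cap N_{\rho_j}Z_j$ for a set of $t\in\I$ of measure at least $2c\lambda_j$. For these $t$, and for $\xi'\in\mathcal D$ with $|\xi'-\xi|<\delta/2$, the point $(\gamma(a,\xi',t),t)$ lies in
\[
 (K+2)B_j\cap N_{(K+2)\rho_j}Z_j.
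\]

Apply Claim \ref{claim} to these enlarged data, with $\kappa=1/\const_\phi$. The set $\Omega$ contains $\#\T$ disjoint sets of measure at least $\delta^m/\const_\phi$, and the bound follows. The constant depends only on $\phi$ and $E$, because the varieties of degree at most $E$ form a definable family. For polynomial $\phi$ all the data are semialgebraic, and the constant is $\poly_\phi(E)$.
\end{proof}

\end{document}
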